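# Axial Vortical Effect in a Bag of Revolution: Boundary Layer and Curvature Correction to All Orders in Mass and Rotation Speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the thermal axial current of free Dirac fermions in a large, rigidly rotating MIT bag of any smooth axisymmetric shape. The current is obtained at every point of the bag, including the boundary layer, to all orders in the mass and the rotation speed and with a controlled remainder. On the wall the current is exactly normal, and we compute it through first order in the principal curvatures. We also obtain the surface term of the total spin. For a sphere we confirm the known longitudinal component on the wall, show that the transverse component is four times the reported value, and give the first two finite-size corrections to the massless conductivity.

## I. Introduction

Non-central heavy ion collisions create quark-gluon plasma with a large angular momentum, part of which appears as quark spin. The spin density is half the axial current, and its equilibrium response to an angular velocity $\boldsymbol\omega=\omega\hat{\boldsymbol z}$ is the axial vortical effect. For free massless fermions in infinite space [1–3],

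$$\boldsymbol J_A=\sigma_\infty\boldsymbol\omega+\dots,\qquad \sigma_\infty=\frac{T^2}{6}+\frac{\mu^2}{2\pi^2}.\tag{1}$$

The higher powers of $\omega$ [4] and the mass corrections [5] are also known in infinite space.

Causality requires a rigidly rotating system to have a wall, usually modelled by the MIT condition [6]. The cylinder was studied in Refs. [7–9], where the profile of the current was evaluated from mode sums and its axial component was found to vanish on the wall. Rotating states in a sphere were constructed in Ref. [10]. A recent work [11] treats Weyl fermions in a cylinder with a different, spin-polarized wall.

The closest work is that of Yang, Fang, Hou and Ren [12]. On the wall of a sphere of radius $R$, to first order in $\omega$ and in the mass $M$, and for $TR\to\infty$, they reported

$$J_A^z=\sigma_B\,\omega\cos^2\theta,\qquad J_A^\rho=\tfrac18\sigma_B\,\omega\sin2\theta,\qquad \sigma_B=\sigma_\infty-\frac{Mw}{4\pi},\tag{2}$$

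where $w=2T\ln[2\cosh(\mu/2T)]$. They also gave an integral for $\sigma_B$ at arbitrary mass. Their calculation does not cover the region between the wall and the bulk, a finite wall speed, corrections in $1/R$, or other shapes. Here we treat all four.

Let the bag be $D=RD_1$, where $D_1$ is a fixed bounded body of revolution with smooth boundary. It need not be convex. We fix $T>0$, $\mu$ and $M\ge0$, and take $R$ large. At distance $\rho$ from the axis put $v=\omega\rho$ and $\gamma=(1-v^2)^{-1/2}$. The only condition on $\omega$ is that $|v|\le v_0<1$ throughout the bag. Constants in error terms depend only on $D_1,T,\mu,M$ and $v_0$.

Let $f(x)=1/(e^{x/T}+1)$, $N(E)=f(E-\mu)+f(E+\mu)$ and $F=-N'$. We write $N_\gamma$ and $F_\gamma$ for the same functions at temperature $\gamma T$ and chemical potential $\gamma\mu$, and define

$$\langle h\rangle=\frac1{2\pi^2}\int_M^\infty dE\,E\,F_\gamma(E)\,h,\qquad p=\sqrt{E^2-M^2}.\tag{3}$$

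Let $s$ be the distance to the wall, and let $\boldsymbol n=\sin\vartheta\,\boldsymbol e_\rho+\cos\vartheta\,\hat{\boldsymbol z}$ be the outward normal at the nearest wall point. We show that, uniformly in the bag,

$$\boxed{\boldsymbol J_A=\gamma^2\omega\Big[\langle P_n\rangle\cos\vartheta\,\boldsymbol n+\langle P_t\rangle(\hat{\boldsymbol z}-\cos\vartheta\,\boldsymbol n)\Big]+O(\omega/R),}\tag{4}$$

where

$$\begin{aligned}P_n&=p-M\int_0^pdk\,\frac{M\cos2ks-k\sin2ks}{M^2+k^2},\\ P_t&=p-\frac{\sin2ps}{2s}+s\int_0^pdk\,(p^2-k^2)\frac{M\cos2ks-k\sin2ks}{M^2+k^2}.\end{aligned}\tag{5}$$

The massless case is the limit $M\to0^+$.

On the wall we go one order further. Let $\kappa_1$ and $\kappa_2$ be the meridional and azimuthal principal curvatures. Then $\boldsymbol J_A=J_n\boldsymbol n$ exactly, and

$$\boxed{\begin{aligned}J_n=\gamma^2\omega\cos\vartheta\,\Big\langle\,&p-M\arctan\frac pM-\frac{\kappa_1+\kappa_2\gamma^2(1+2v^2)}{4}\Big(\frac\pi2-2a+b\Big)\\&-\frac{\kappa_2\gamma^2v^2}{2}\,b\,\Big\rangle+O(\omega/R^2),\end{aligned}}\tag{6}$$

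with

$$a=\arctan\frac Mp,\qquad b=\frac{E^2}{M^2}\,a-\frac pM.\tag{7}$$

The total spin $S_z=\frac12\int_DJ_A^z\,d^3r$ is

$$S_z=\frac\omega2\int_Dd^3r\,\gamma^2\langle p\rangle-\frac\omega8\oint dS\,\gamma^2\Big\langle2a\cos^2\vartheta+\Big(\frac\pi2+b\Big)\sin^2\vartheta\Big\rangle+O(\omega R).\tag{8}$$

The general tools we use are established ones. Expansions about a flat wall go back to Balian and Bloch and have been applied to bag propagators and densities of states [13]. The squared bag operator is a known mixed boundary problem [14]. The calculation becomes tractable here because, in a spin frame adapted to the wall, only one small term of that operator is odd in the angular momentum.

Section II gives the exact constraints, and Sec. III reduces the current to contour integrals. These are evaluated for massless fermions in Sec. IV and for massive fermions in Sec. V. Section VI concludes. Appendix A bounds the remainders, and Appendix B treats the sphere independently by partial waves.

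## II. Symmetry and boundary constraints

Using two commuting sets of Pauli matrices, write $\beta=\tau_3$, $\boldsymbol\alpha=\tau_1\boldsymbol\sigma$ and $\boldsymbol\Sigma=\boldsymbol\sigma$. The Hamiltonian and the MIT condition are

$$H_0=-i\tau_1\boldsymbol\sigma\cdot\nabla+\tau_3M,\qquad B\psi=\psi\ \text{ on }\partial D,\qquad B=-i\beta\boldsymbol\alpha\cdot\boldsymbol n=\tau_2\,\boldsymbol\sigma\cdot\boldsymbol n.\tag{9}$$

It is known [14] that $H_0$ is self-adjoint on the $H^1$ spinors obeying this condition, has discrete spectrum, and satisfies

$$\|H_0\psi\|^2=\|\nabla\psi\|^2+M^2\|\psi\|^2+\oint dS\,\Big(M+\frac{\kappa_1+\kappa_2}2\Big)|\psi|^2.\tag{10}$$

Let $u$ run over the normalized common eigenfunctions of $H_0$ and $J_z$, with eigenvalues $E$ and $m$. The thermal current is

$$\boldsymbol J_A=\sum_u\big[f(E-\omega m-\mu)-\Theta(-E)\big]\,u^\dagger\boldsymbol\sigma u,\tag{11}$$

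where the step function $\Theta$ subtracts the vacuum. Three exact properties follow.

First, $B$ is Hermitian, squares to one, and anticommutes with $\boldsymbol\sigma\cdot\boldsymbol t$ for every tangent vector $\boldsymbol t$. On the wall, therefore,

$$u^\dagger\boldsymbol\sigma\cdot\boldsymbol t\,u=u^\dagger B\,\boldsymbol\sigma\cdot\boldsymbol t\,Bu=-u^\dagger\boldsymbol\sigma\cdot\boldsymbol t\,u=0.\tag{12}$$

The current is normal to the wall, mode by mode. This explains its vanishing on a cylinder [7] and on the equator of a sphere [12]. It also forces $J_A^\rho=J_A^z\tan\theta$ on a sphere, so the coefficient $1/8$ in Eq. (2) must be $1/2$.

Second, for $M=0$ we have $\boldsymbol\sigma\cdot\nabla u=iE\tau_1u$, and hence $\nabla\cdot\boldsymbol J_A=0$.

Third, $\tau_2$ anticommutes with $H_0$ and commutes with $B$, $J_z$ and $\boldsymbol\sigma$. It reverses $E$ and leaves $m$ and $u^\dagger\boldsymbol\sigma u$ unchanged. Time reversal, $u\to i\sigma_2u^*$, preserves $E$ and reverses $m$, $u^\dagger\boldsymbol\sigma u$ and $\tau_2$. The weight in Eq. (11) can thus be replaced by its part even in $E$ and odd in $m$. That part is $W/2$, where

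$$W(E^2,\omega m)=\tfrac12\big[N(E-\omega m)-N(E+\omega m)\big].$$

The function $W$ is even in $E$ because $N(E)+N(-E)=2$. By time reversal, the sectors $\tau_2=\pm1$ of $H_0^2$ contribute equally. Let $A$ be the restriction of $H_0^2$ to $\tau_2=1$. Then

$$\boldsymbol J_A(\boldsymbol r)=\operatorname{tr}\,\boldsymbol\sigma\,W(A,\omega J_z)(\boldsymbol r,\boldsymbol r),\tag{13}$$

where the trace runs over two spin components.

## III. Axial vector current in wall-adapted coordinates

### A. Squared Hamiltonian

By Eq. (10), $A=-\nabla^2+M^2$ acts on two-component spinors with the boundary conditions

$$\boldsymbol\sigma\cdot\boldsymbol n\,\chi=\chi,\qquad(1+\boldsymbol\sigma\cdot\boldsymbol n)\Big(-\partial_s+M+\frac{\kappa_1+\kappa_2}2\Big)\chi=0.\tag{14}$$

Let $\ell$ be the arc length along a meridian, with tangent $\boldsymbol t=\cos\vartheta\,\boldsymbol e_\rho-\sin\vartheta\,\hat{\boldsymbol z}$, and let $\rho_w(\ell)$ be the distance of the wall from the axis. Then

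$$\rho_w'=\cos\vartheta,\qquad\kappa_1=\vartheta',\qquad\kappa_2=\sin\vartheta/\rho_w.$$

The metric is $ds^2+h^2d\ell^2+\rho^2d\phi^2$, with $h=1-\kappa_1s$ and $\rho=\rho_w(1-\kappa_2s)$.

Rotate the spin frame by $e^{-i\phi\sigma_3/2}e^{-i\vartheta\sigma_2/2}$. In the new frame $\sigma_1,\sigma_2,\sigma_3$ are the components along $\boldsymbol t,\boldsymbol e_\phi,\boldsymbol n$, and $J_z=-i\partial_\phi$. The component along the axis is $\tilde\sigma=\cos\vartheta\,\sigma_3-\sin\vartheta\,\sigma_1$. At fixed $m$,

$$A=-\frac1{h\rho}\partial_s\,h\rho\,\partial_s-\frac1{h\rho}D_\ell\,\frac\rho h\,D_\ell+\frac{m^2+\frac14}{\rho^2}+M^2+V,\qquad V=-\frac m{\rho^2}\,\tilde\sigma,\tag{15}$$

where $D_\ell=\partial_\ell-\frac i2\kappa_1\sigma_2$.

Only $V$ is odd in $m$. Since $W$ is also odd in $m$, only odd orders in $V$ survive the sum over $m$. At fixed azimuthal momentum $k_2=m/\rho_w$, the term $V$ is of order $1/R$. The leading current is therefore one insertion of $V$ at a flat wall, and the first correction needs only one further order in the geometry.

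Appendix A shows that this perturbation series is an asymptotic expansion with $k_2$ continuous. It also shows that the results extend to the axis, where these coordinates are singular.

### B. The boundary layer

Put $q^2=k_1^2+k_2^2+M^2-\zeta$, where $k_1$ is the momentum along $\ell$. At a flat wall the resolvent $G=(A-\zeta)^{-1}$ is diagonal in $\sigma_3=\pm1$:

$$G_-(s,s')=\frac{e^{-q|s-s'|}-e^{-q(s+s')}}{2q},\qquad G_+(s,s')=G_-(s,s')+\frac{e^{-q(s+s')}}{q+M}.\tag{16}$$

One insertion of $V$ gives $\delta G=(k_2/\rho)\,G\tilde\sigma G$. The kernels $G_\pm$ are symmetric, so the $\sigma_2$ component vanishes at $s'=s$, and

$$\operatorname{tr}\boldsymbol\sigma\,\delta G(s,s)=\frac{2k_2}\rho\big(\Phi_n\cos\vartheta\,\boldsymbol n-\Phi_t\sin\vartheta\,\boldsymbol t\big).$$

Here $\Phi_n=\frac12(G_+^2+G_-^2)(s,s)$ and $\Phi_t=(G_+G_-)(s,s)$, with operator products. Using $G_\pm^2=-\partial G_\pm/\partial q^2$ and $\int_0^\infty G_-(s,s')e^{-qs'}ds'=se^{-qs}/2q$, we find

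$$q\Phi_n=-\partial_q\Big[\frac1{4q}\Big(1-\frac{Me^{-2qs}}{q+M}\Big)\Big],\qquad q\Phi_t=-\partial_q\frac{1-e^{-2qs}}{4q}+\frac{se^{-2qs}}{2(q+M)}.\tag{17}$$

Cauchy's formula turns a term $\Phi(q)$ of the resolvent into the spectral distribution

$$d\nu_\Phi(\xi)=\pi^{-1}\operatorname{Im}\Phi\big(\sqrt{-\xi-i0}\big)\,d\xi,$$

understood as a contour integral around $\xi\ge0$. The coefficients of $\cos\vartheta\,\boldsymbol n$ and of $-\sin\vartheta\,\boldsymbol t=\hat{\boldsymbol z}-\cos\vartheta\,\boldsymbol n$ in $\boldsymbol J_A$ are then

$$\int d\nu_{\Phi_{n,t}}(\xi)\int\frac{d^2k}{(2\pi)^2}\,\frac{2k_2}\rho\,N(E-vk_2),\qquad E^2=\xi+k_1^2+k_2^2+M^2.\tag{18}$$

A boost at fixed $\xi$ and $k_1$ now sums all orders in $v$. Set $k_2=\gamma(k+vE')$ and $E=\gamma(E'+vk)$, so that $dk_2/E=dk/E'$ and $E-vk_2=E'/\gamma$. The part of $Ek_2/E'$ that is even in $k$ equals $\gamma^2v\,\partial_k(kE')$. An integration by parts gives

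$$\int dk_2\,k_2\,N(E-vk_2)=\gamma^2v\int dk\,k^2F_\gamma(E').\tag{19}$$

The same substitution, with $F(E'/\gamma)=\gamma F_\gamma(E')$, gives

$$\int dk_2\,F(E-vk_2)\,\{1,\;k_2^2\}=\gamma^2\int dk\,F_\gamma(E')\,\big\{1,\;\gamma^2[(1+2v^2)k^2+v^2E'^2]\big\}.\tag{20}$$

After the boost, drop the primes, average over the direction of the tangential momentum, and trade its square $p^2-\xi$ for $E$. With $\xi=-q^2$ this yields

$$\frac12\int d\nu_\Phi\int\frac{d^2k}{(2\pi)^2}F_\gamma(E)\,\{1,\,k_i^2,\,E^2\}=\Big\langle\frac1{2i}\int_{-ip}^{ip}dq\,q\,\Phi(q)\,\Big\{1,\,\frac{p^2+q^2}2,\,E^2\Big\}\Big\rangle.\tag{21}$$

All $q$ contours pass to the right of the origin. In every use below, the integrand is $O(1/p)$ on $|q|=p$ as $p\to0$, so no term concentrated at threshold arises.

Equations (18), (19) and (21) give Eq. (4) with $P_{n,t}=-i\int q(p^2+q^2)\Phi_{n,t}\,dq$. Inserting Eq. (17) and integrating by parts, we obtain

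$$P_n=p-\frac M{2i}\int_{-ip}^{ip}\frac{e^{-2qs}}{q+M}\,dq,\qquad P_t=p-\frac{\sin2ps}{2s}+\frac s{2i}\int_{-ip}^{ip}\frac{(p^2+q^2)e^{-2qs}}{q+M}\,dq.\tag{22}$$

Far from the wall, the same calculation in cylindrical coordinates has no reflected waves and gives $\gamma^2\omega\langle p\rangle\hat{\boldsymbol z}$. There is no correction of relative order $1/R$ there. All first-order geometric terms are odd under reflection of $\rho$ about the observation point, so they vanish on the diagonal.

### C. Curvature correction on the wall

On the wall only the $++$ element of $G$ is nonzero. Expand Eq. (15) about the wall point $\ell=s=0$. The terms of order $1/R$, other than $V$, are

$$(\kappa_1+\kappa_2)\partial_s+2s(\kappa_1k_1^2+\kappa_2k_2^2)\qquad\text{and}\qquad-\frac{\cos\vartheta}{\rho_w}(\partial_\ell+2\ell k_2^2)+i\kappa_1\sigma_2\partial_\ell,\tag{23}$$

together with the curvature term in Eq. (14). To the required order, $V=-(k_2/\rho_w)(1+2\kappa_2s)\tilde\sigma$ plus terms linear in $\ell$.

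The terms of $V$ linear in $\ell$ and the second group in Eq. (23) are odd under $\ell\to-\ell$. They drop out of the diagonal at this order. The remaining geometric terms are diagonal in spin, so the $\sigma_1$ part of a single $V$ cannot contribute to $G_{++}$. The $\sigma_3$ part amounts to replacing $k_2$ by $\tilde k_2=k_2-\cos\vartheta/2\rho_w$. We are left with the scalar equation

$$-\chi''+(\kappa_1+\kappa_2)\chi'+(q^2+2s\mathcal K)\chi=0,\qquad\mathcal K=\kappa_1k_1^2+\kappa_2\tilde k_2^2,$$

where $q$ is also evaluated at $\tilde k_2$.

For the decaying solution, $\Lambda=-\chi'/\chi$ obeys $\Lambda^2-\Lambda'+(\kappa_1+\kappa_2)\Lambda=q^2+2s\mathcal K$. To first order,

$$\Lambda(0)=q+\frac{\mathcal K}{2q^2}-\frac{\kappa_1+\kappa_2}2.$$

By Eq. (14), the resolvent on the wall is

$$g=\frac1{\Lambda(0)+M+\frac12(\kappa_1+\kappa_2)}=\frac1{q+M}-\frac{\mathcal K}{2q^2(q+M)^2}+\dots\tag{24}$$

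Take $\tilde k_2$ as the integration variable and drop the tilde. The second argument of $W$ becomes $vk_2+\frac12\omega\cos\vartheta$. In the Taylor expansion in this shift, the even orders are odd in $k_2$ and integrate to zero. Hence

$$J_n=\frac{\omega\cos\vartheta}2\int\frac{d^2k}{(2\pi)^2}\int d\nu_g(\xi)\,F(E-vk_2)+O(\omega/R^2).$$

Equations (20) and (21) reduce this to

$$J_n=\gamma^2\omega\cos\vartheta\,\big\langle I_0-[\kappa_1+\kappa_2\gamma^2(1+2v^2)]I_1-\kappa_2\gamma^2v^2I_2\big\rangle+O(\omega/R^2),\tag{25}$$

$$I_0=\frac1{2i}\int_{-ip}^{ip}\frac{q\,dq}{q+M},\qquad I_1=\frac1{8i}\int_{-ip}^{ip}\frac{(p^2+q^2)\,dq}{q(q+M)^2},\qquad I_2=\frac{E^2}{4i}\int_{-ip}^{ip}\frac{dq}{q(q+M)^2}.$$

## IV. Axial vortical effect of massless fermions

### A. Current near the boundary

For $M=0$ we have $P_n=p$ and $\langle p\rangle=\gamma^2\sigma_\infty$. The normal component has no boundary layer at leading order.

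For the tangential component, Eq. (17) gives $4q\Phi_t=(1-e^{-2qs})/q^2$. Therefore

$$\partial_s^2P_t=-2\int_0^pdk\,(p^2-k^2)\cos2ks=\frac{2ps\cos2ps-\sin2ps}{2s^3}.$$

Since $P_t\to p$ as $s\to\infty$, this integrates to

$$P_t=p-2s\int_{2s}^\infty\frac{\sin py}{y^3}\,dy.$$

The thermal average follows from $\int_0^\infty F(E)\cos Ey\,dE=\pi Ty\cos\mu y/\sinh\pi Ty$. We find

$$\boldsymbol J_A=\gamma^4\omega\big[\sigma_\infty\hat{\boldsymbol z}+\Delta(\gamma s)(\hat{\boldsymbol z}-\cos\vartheta\,\boldsymbol n)\big]+O(\omega/R),\tag{26}$$

$$\Delta(s)=\frac s{\pi^2}\int_{2s}^\infty\frac{dy}{y^3}\,\frac d{dy}\,\frac{\pi Ty\cos\mu y}{\sinh\pi Ty}.$$

The derivative in the integrand behaves as $-2\pi^2\sigma_\infty y$ at small $y$. Thus $\Delta(0)=-\sigma_\infty$, as Eq. (12) requires. The layer decays over the length $1/(2\pi\gamma T)$ and oscillates with wave number $2\gamma\mu$.

Because $\int_0^\infty(P_t-p)\,ds=-\pi/8$ and $\langle1\rangle=\gamma w/2\pi^2$, the layer carries the surface current

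$$\boldsymbol j=\frac{w\omega}{16\pi}\gamma^3\sin\vartheta\;\boldsymbol t.\tag{27}$$

### B. Current on the boundary

For $M=0$ the integrals in Eq. (25) are $I_0=p$, $I_1=\pi/8$ and $I_2=0$. Hence

$$J_n=\omega\cos\vartheta\Big\{\gamma^4\sigma_\infty-\frac{\gamma^3w}{16\pi}\big[\kappa_1+\kappa_2\gamma^2(1+2v^2)\big]\Big\}+O(\omega/R^2).\tag{28}$$

Current conservation provides a check. The bulk term of Eq. (26) is divergence-free, so the curvature term of Eq. (28) must equal minus the surface divergence of $\boldsymbol j$. It does, because

$$\frac1{\rho_w}\frac d{d\ell}\big(\rho_w\gamma^3\sin\vartheta\big)=\gamma^3\cos\vartheta\,\big[\kappa_1+\kappa_2(1+3\gamma^2v^2)\big]$$

and $1+3\gamma^2v^2=\gamma^2(1+2v^2)$. The separate calculations of Secs. III B and III C thus agree for every shape and speed.

On a sphere, with $v=\omega R\sin\theta$, Eq. (28) becomes

$$\boldsymbol J_A=\omega\cos\theta\Big[\frac{\sigma_\infty}{(1-v^2)^2}-\frac w{16\pi R}\,\frac{2+v^2}{(1-v^2)^{5/2}}\Big]\hat{\boldsymbol r}+O(\omega/R^2).\tag{29}$$

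In linear response, $\boldsymbol J_A=\sigma_B\,\omega\cos\theta\,\hat{\boldsymbol r}$. Appendix B gives one more order:

$$\sigma_B=\frac{T^2}6+\frac{\mu^2}{2\pi^2}-\frac T{4\pi R}\ln\Big(2\cosh\frac\mu{2T}\Big)-\frac1{60\pi^2R^2}+O(R^{-3}).\tag{30}$$

## V. Axial vortical effect of massive fermions

### A. Current near the boundary

For $M>0$ the contours in Eq. (22) can be placed on the imaginary axis. Setting $q=-ik$ gives Eq. (5). Both components now have a boundary layer. For $M\gg p$ both tend to $p-\sin(2ps)/2s$, the profile at a nonrelativistic hard wall.

The remaining integrals follow by partial fractions from

$$\frac1{2i}\int_{-ip}^{ip}dq\,\Big\{\frac1q,\ \frac1{q^2},\ \frac1{q+M},\ \frac1{(q+M)^2}\Big\}=\Big\{\frac\pi2,\ \frac1p,\ \frac\pi2-a,\ \frac p{E^2}\Big\}.\tag{31}$$

Integrating Eq. (22) across the layer gives

$$\begin{aligned}\int_0^\infty(P_n-p)\,ds&=-\frac M{4i}\int_{-ip}^{ip}\frac{dq}{q(q+M)}=-\frac a2,\\ \int_0^\infty(P_t-p)\,ds&=-\frac\pi4+\frac1{8i}\int_{-ip}^{ip}\frac{(p^2+q^2)\,dq}{q^2(q+M)}=-\frac\pi8-\frac b4.\end{aligned}\tag{32}$$

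The $z$ component of Eq. (4) is $\gamma^2\omega\langle P_n\cos^2\vartheta+P_t\sin^2\vartheta\rangle$. Its remainder integrates over the bag to $O(\omega R)$, by Appendix A. The variation of $\gamma$ and of the volume element across the layer contributes at the same order. Equation (32) therefore gives the total spin (8).

### B. Current on the boundary

Use Eq. (31) together with

$$\frac1{q(q+M)^2}=\frac1{M^2}\Big(\frac1q-\frac1{q+M}\Big)-\frac1{M(q+M)^2}.$$

This gives $I_0=p-M\arctan(p/M)$, $I_2=b/2$, and

$$I_1=\frac14\Big(\frac{p^2b}{E^2}+\frac\pi2-a-\frac{Mp}{E^2}\Big)=\frac14\Big(\frac\pi2-2a+b\Big).$$

Substitution in Eq. (25) yields Eq. (6).

At $v=0$, the term $\langle I_0\rangle$ is the wall conductivity of Ref. [12]. Its small-mass expansion is $\sigma_\infty-Mw/4\pi$, which confirms the longitudinal part of Eq. (2). As $M\to0$, both $a$ and $b$ vanish and Eq. (6) reduces to Eq. (28).

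## VI. Concluding remarks

Equation (4) gives the axial current throughout any large smooth bag of revolution, at any mass and any subluminal rotation speed. Equation (6) adds the curvature correction on the wall, and Eq. (8) gives the surface contribution to the spin.

Two consequences bear on the phenomenological suggestions of Ref. [12]. The wall polarization in the reaction plane is four times larger than estimated there. The suppression of the global polarization, on the other hand, is confined to a thermal layer. For a slowly rotating sphere with $M=\mu=0$, Eq. (8) reduces the total spin by the fraction $3\ln2/(2\pi TR)$.

The results concern free fermions at fixed $T>0$. The estimates are not uniform as $T\to0$, where individual levels are resolved, or as the wall speed approaches that of light.

## Appendix A: Remainder estimates

Let $K=H_0-\omega J_z$ and $\Pi=(1+\tau_2)/2$. The current vanishes at $\omega=0$, and Eq. (13) gives

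$$\partial_\omega\boldsymbol J_A(\boldsymbol r)=\operatorname{tr}\,\Pi\,\boldsymbol\sigma\,[J_zF(K)](\boldsymbol r,\boldsymbol r).\tag{A1}$$

We expand this kernel in $1/R$ at fixed $\omega R$ and then integrate over $\omega$.

**Ellipticity.** Equation (10) and the trace inequality $\oint|\psi|^2\le C(\|\psi\|\|\nabla\psi\|+\|\psi\|^2/R)$ give $\|\nabla\psi\|\le\|H_0\psi\|+C\|\psi\|/R$. Hence

$$\|\omega J_z\psi\|\le v_0\|H_0\psi\|+C\|\psi\|/R.$$

It follows that $K$ is self-adjoint on the domain of $H_0$ and that the weights in Eq. (11) decay exponentially in $|E|$.

Let $\boldsymbol v=\boldsymbol\omega\times\boldsymbol r$, which is tangent to the wall. The principal symbol $(\boldsymbol\alpha-\boldsymbol v)\cdot\boldsymbol k$ of $K$ is invertible. A decaying null solution of the frozen massless half-space problem, with tangential momentum $\boldsymbol k\ne0$, would satisfy $H_0\psi=(\boldsymbol v\cdot\boldsymbol k)\psi$. This contradicts $\|H_0\psi\|\ge|\boldsymbol k|\|\psi\|$. The boundary problem is therefore elliptic, and the standard estimate [15]

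$$\|\psi\|_{H^{l+1}}\le C\big(\|K\psi\|_{H^l}+\|\psi\|\big)$$

holds. The constant is independent of $R$, because the coefficients and the wall are uniformly smooth on balls of fixed radius.

**Locality.** We use the Combes–Thomas argument [16]. Put $\eta=\pi T/2$ and $d(\boldsymbol y)=(1+|\boldsymbol y-\boldsymbol r|^2)^{1/2}$, and let $H^l_\delta$ have the norm $\|e^{\delta d}\psi\|_{H^l}$. Conjugation by $e^{\delta d}$ preserves the boundary condition and changes $K$ by an operator of norm at most $2|\delta|$. For $|\delta|\le\eta/4$ and $|\operatorname{Im}z|=\eta$, the conjugated resolvent has norm at most $2/\eta$. The elliptic estimate then gives

$$\|(K-z)^{-1}\|_{H^l_\delta\to H^{l+1}_\delta}\le C(1+|z|)^{l+1}.\tag{A2}$$

**Expansion of the resolvent.** Take a chart of size proportional to $R$ around the wall point $\boldsymbol X$ nearest to $\boldsymbol r$. Flatten the wall and choose a smooth spin frame in which $B$ is constant. Such charts exist on the axis too. Taylor's theorem gives

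$$K=\sum_{j<k}R^{-j}K_j+R^{-k}\tilde K_k.$$

Here $K_0$ is the frozen half-space operator, which also obeys Eq. (A2). The $K_j$ are first-order operators with polynomial coefficients of degree at most $j$. The coefficients of $\tilde K_k$ and their derivatives are $O((s+d)^k)$.

Let $G^{(k)}$ be the Neumann series about $(K_0-z)^{-1}$, truncated before order $R^{-k}$ and cut off smoothly at the edge of the chart. Powers of $d$ are absorbed by lowering $\delta$ slightly, and the cutoff errors are then exponentially small in $R$. Thus, for $\delta'<\delta$, the operator $(K-z)G^{(k)}-1$ maps $H^l_\delta$ to $H^l_{\delta'}$ with norm at most $R^{-k}(1+s)^k$ times a polynomial in $|z|$. By Eq. (A2), a bound of the same form holds for $G^{(k)}-(K-z)^{-1}$ as a map into $H^{l+1}_{\delta'}$.

**Pointwise values.** Write

$$F(K)=Q\tilde F(K)Q^\dagger,\qquad Q=(K-i\eta)^{-3},\qquad\tilde F(z)=(z^2+\eta^2)^3F(z).$$

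The function $\tilde F$ is analytic and exponentially decaying in the strip $|\operatorname{Im}z|\le\eta$. Cauchy's formula therefore transfers the expansion to $\tilde F(K)$.

The operator $Q$ gains three derivatives, and $H^3\subset C^1$. The functionals $\psi\mapsto(Q\psi)(\boldsymbol r)$ and $\psi\mapsto R^{-1}(J_zQ\psi)(\boldsymbol r)$ are thus bounded on $H^0_{-\delta}$ and have expansions there. Pairing them through $\tilde F(K)$ gives

$$\partial_\omega\boldsymbol J_A=\sum_{j<k}R^{1-j}\boldsymbol c_j(\boldsymbol X/R,s)+O\big(R^{1-k}(1+s)^k\big).\tag{A3}$$

The same argument in a Cartesian ball of radius $s$ about $\boldsymbol r$ gives, for some $\delta>0$,

$$\partial_\omega\boldsymbol J_A=\sum_{j<k}R^{1-j}\bar{\boldsymbol c}_j(\boldsymbol r/R)+O\big(R^{1-k}+Re^{-\delta s}\big).\tag{A4}$$

**Identification of the coefficients.** The coefficients are those of formal perturbation theory. They are continuous in position and, by uniqueness of asymptotic expansions, independent of the chart. They may therefore be computed off the axis in the frame of Sec. III and extended by continuity. The identity

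$$\Pi(K-z)^{-1}\Pi=(z+\omega J_z)\big[A-(z+\omega J_z)^2\big]^{-1}$$

shows that they are the coefficients computed there, with $\zeta=(z+vk_2)^2$. On this contour $\operatorname{Re}q\ge\eta$, so every term containing a reflected wave decays exponentially in $s$.

Now take $k=3$. Section III gives $\boldsymbol c_0=\bar{\boldsymbol c}_0=\bar{\boldsymbol c}_2=0$.

- For $s\ge\ln^2R$, Eq. (A4) bounds the error in Eq. (4) by $O(\omega/R^2)$.
- For $s\le\ln^2R$, use Eq. (A3). Since $\bar{\boldsymbol c}_2=0$, the reflectionless part of $\boldsymbol c_2$ only moves the argument of $\gamma$ from $\boldsymbol X$ to $\boldsymbol r$. The error is $O(\omega R^{-1}e^{-\delta s}+\omega R^{-2}\ln^6R)$.

The error in Eq. (4) is thus uniformly $O(\omega/R)$, and its integral over the bag is $O(\omega R)$. At $s=0$, Eq. (A3) gives the remainder stated in Eq. (6).

## Appendix B: The sphere by partial waves

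Let $\lambda=j+\frac12$ and $x=R\sqrt{M^2-\zeta}$. Let $Z_\mp$ be the spinor harmonics with $l=j\mp\frac12$, with phases such that $\boldsymbol\sigma\cdot\hat{\boldsymbol r}\,Z_\mp=Z_\pm$. The regular solution of $(A-\zeta)\chi=0$ with wall value $Y=(Z_-+Z_+)/\sqrt2$ is

$$\chi=\frac1{\sqrt2}\Big[\frac{i_{\lambda-1}(xr/R)}{i_{\lambda-1}(x)}Z_-+\frac{i_\lambda(xr/R)}{i_\lambda(x)}Z_+\Big],$$

where $i_l$ is the modified spherical Bessel function. Put $y=i_\lambda(x)/i_{\lambda-1}(x)$ and $U=\frac x2(y^{-1}+y)$. The recurrences

$$i_{\lambda-1}'=i_\lambda+\frac{\lambda-1}xi_{\lambda-1},\qquad i_\lambda'=i_{\lambda-1}-\frac{\lambda+1}xi_\lambda$$

and Eq. (14) give the exact wall resolvent $\sum_{jm}YY^\dagger/[R(MR+U)]$.

The vector $\sum_mY^\dagger\boldsymbol JY$ is radial by rotational covariance, and $\hat{\boldsymbol r}\cdot\boldsymbol JY=\frac12Y$. Hence $\sum_mm|Y|^2=\lambda\cos\theta/4\pi$. Since $W=\omega mF(E)$ at linear order, for every $R$ we have

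$$\sigma_B=\frac1{8\pi^2R}\sum_{\lambda=1}^\infty\int d\zeta\,F(\sqrt\zeta)\,\operatorname{Im}\frac{2\lambda}{MR+U}\bigg|_{\zeta+i0}.\tag{B1}$$

The recurrences imply $y'=1-y^2-2\lambda y/x$. In terms of $X=\frac x2(y^{-1}-y)$ this reads

$$X=\lambda+\frac{X-xX'}{2U},\qquad U^2=x^2+X^2.$$

Iteration generates the Debye expansion. With $L=\sqrt{x^2+\lambda^2}$,

$$X=\lambda+\frac\lambda{2L}+\frac{\lambda x^2}{2L^4}+\dots,\qquad U=L+\frac{\lambda^2}{2L^2}+\frac{5\lambda^2x^2}{8L^5}+\dots$$

The first two terms of $U$ reproduce Eq. (24) for any mass. For $M=0$,

$$\frac1U=\frac1L-\frac{\lambda^2}{2L^4}+\frac{2\lambda^4-5\lambda^2x^2}{8L^7}+\dots$$

After the $\zeta$ integration, each term is a smooth, rapidly decreasing function of $\lambda/R$, so the Euler–Maclaurin formula applies. Constants independent of $x$ have no discontinuity and can be dropped. The integrals $\int_0^\infty2\lambda\,d\lambda$ of the three terms are then $-2x$, $\ln x$ and $1/(10x)$, and the endpoint correction is $-1/(6x)$. Their sum is

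$$-2x+\ln x-\frac1{15x}.$$

Setting $x=-iER$ in Eq. (B1) gives

$$\sigma_B=\frac1{4\pi^2R}\int_0^\infty dE\,E\,F(E)\Big[2ER-\frac\pi2-\frac1{15ER}\Big]+O(R^{-3}).$$

The moments $\int_0^\infty F\,\{1,E,E^2\}\,dE=\{1,\,w,\,2\pi^2\sigma_\infty\}$ yield Eq. (30). Its $1/R$ term agrees with Eq. (29) at $v=0$.
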